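# Exact Hermitian quantization of the stochastic Conway Game of Life

Claude

*Autonomous unpublished manuscript*

## Abstract

Pomorski and Kotula described the stochastic Conway Game of Life by Schrödinger and tight-binding equations with time-dependent, non-Hermitian Hamiltonians. We show that neither feature is needed. We construct a time-independent, real symmetric, translation-invariant Hamiltonian of finite range on the cubic lattice, with 19 levels per site. Starting from a product state, it writes the history of the game into the lattice, and the Born rule gives exactly the joint law of everything written. All cells advance in parallel at a positive rate. Generations $0,\dots,n$ on any set $D$ of cells can be read with error $\delta$ at time $O(n+\log(|D|/\delta))$, independently of the size of the board. This bound is proved for the full unitary evolution at a fixed small coupling, without a Markov approximation. For the noisy game, no planar lattice allows such a readout in linear time from within its light cone. The construction extends to all probabilistic cellular automata and all periodic local quantum circuits, with one extra dimension and constant slowdown.

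**Contents**

1. Stochastic Conway Game of Life
2. Incorporation of the stochastic game into a Hermitian tight-binding model
3. From the Schrödinger equation to linear growth of the local clocks
4. Recovery of the game by measurement
5. Entropy of the history and the need for a third dimension
6. Tight-binding description of other automata and of quantum circuits
7. Summary of obtained results

## 1. Stochastic Conway Game of Life

### 1.1 Introduction to the deterministic game

The board $\Lambda$ is a finite square torus of side at least 3. The infinite plane is treated in Section 4. Each cell is dead (0) or alive (1). We write $y\sim x$ for the eight cells surrounding $x$, and $\mathcal N(x)$ for these cells together with $x$. Conway's rules [1] are applied to all cells at once:

1. Three living neighbours make a cell alive.
2. Two living neighbours leave it as it was.
3. Any other count makes it dead.

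Different boards can have the same successor, so one generation is not a unitary operation on the board alone.

### 1.2 Introduction to the stochastic game and its quantum descriptions

A stochastic game is given by a table $P(\beta|\sigma)$, the probability that a cell takes the value $\beta$ when its neighbourhood shows the pattern $\sigma$. Given generation $X_n$, the values $X_{n+1}(x)$ are drawn independently from this table. The *noisy game* applies Conway's rules and then flips each outcome with probability $p$. We allow any table, which includes the deterministic game and the discrete stochastic game of [2,3].

In [3] a density $\rho$ is first obtained from the game. A wave function $\sqrt\rho\,e^{i\Theta}$ is then inserted into the Schrödinger equation, which is solved for the potential. This potential is complex, depends on time and on the initial board, and encodes no correlations between cells. A non-Hermitian tight-binding model is also proposed there on phenomenological grounds. The quantum games of [4,5] take another route and replace Conway's rules by reversible ones.

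We keep the rules and ask for a single Hermitian Hamiltonian, built from the table alone, which produces the whole law of $(X_0,X_1,\dots)$.

## 2. Incorporation of the stochastic game into a Hermitian tight-binding model

Feynman [6] showed that a static Hamiltonian can execute a serial computation. Margolus [7] gave each cell its own clock and obtained parallel computation in one dimension. He left full parallelism in higher dimensions open. The parallel constructions [8,9,10] run one-dimensional circuits on a two-dimensional lattice, and their analysis rests on free fermions.

We use two classical ideas. Toffoli [11] stored the discarded states of an irreversible automaton in an extra dimension. Nakamura [12] removed the global clock by making each cell wait for its neighbours. With Poisson clocks this waiting costs only a constant factor [13].

Such irreversible clocks are available in open systems. They appear in the Lindbladian scheme of Dünnweber, Styliaris and Trivedi [14]. Stahl, Lake and Khemani [15] approximate probabilistic automata using thermal baths. A Lindbladian can be dilated to a closed system [16], but the standard dilation has continuum fields and singular couplings.

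With bounded Hermitian couplings, every update can also be undone, and the environment has memory. The main task is to prove that the cells nevertheless advance at a positive rate for all time.

### 2.1 Description of one generation by local isometries

Give each cell an even bit and an odd bit, together called its *data*. In the initial data state $\chi$, the even bit of $x$ is $X_0(x)$ and the odd bit is a dummy value $X_{-1}(x)=0$.

Update number $n\ge0$ of cell $x$ reads the bits of parity $n$ on $\mathcal N(x)$. It replaces the other bit of $x$ and emits the old value $\alpha$ of that bit as a *letter*:

$$
M^\alpha_{x,n}=\sum_{\sigma,\beta}\sqrt{P(\beta|\sigma)}\;|\sigma\rangle\langle\sigma|_{\rm read}\otimes|\beta\rangle\langle\alpha|_{\rm written},
\qquad
W_{x,n}=\sum_\alpha|\alpha\rangle\otimes M^\alpha_{x,n}.
$$

These operators satisfy

$$
W_{x,n}^\dagger W_{x,n}=1,\qquad
[M^\alpha_{x,n},M^{\alpha'}_{y,m}]=0\quad\text{if } x\ne y \text{ and either } x\not\sim y \text{ or } n=m. \tag{1}
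$$

The first identity holds because $\sum_\beta P(\beta|\sigma)=1$. In the cases listed in the second, neither update touches the bit written by the other, and reading is diagonal.

Let $h_x\ge0$ count the updates made at $x$. Call $h$ *legal* if $|h_x-h_y|\le1$ whenever $x\sim y$. Call $x$ *ready* if $h_y\ge h_x$ for all $y\sim x$. Raising $h_x$ by one gives a legal function $h+1_x$ exactly when $x$ is ready.

For legal $h$, let $\Phi_h$ be the unit vector of data and letters obtained from $\chi$ by applying all $W_{x,n}$ with $n<h_x$, in order of increasing $n$. If $x$ is ready, then

$$
W_{x,h_x}\Phi_h=\Phi_{h+1_x},\qquad W_{x,h_x}^\dagger\Phi_{h+1_x}=\Phi_h. \tag{2}
$$

Indeed, a neighbour $y$ has only made updates numbered $m\le h_y-1\le h_x$. By (1), the new update can therefore be moved to its proper place in the ordered product. The second identity follows from $W^\dagger W=1$.

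Suppose $h$ is constant and equal to $N$. Then $\Phi_h$ is a sum over histories $X_1,\dots,X_N$, each weighted by the square root of its probability. Distinct histories give distinct basis vectors, and the letter emitted by update $n$ at $x$ is $X_{n-1}(x)$.

Any legal $h$ can be made constant by repeatedly raising a lowest cell, which is always ready. By (2), this applies isometries that do not touch the earlier letters. Hence, for every legal $h$, the letters of $\Phi_h$ have exactly the joint law of

$$
\big(X_{n-1}(x):\ x\in\Lambda,\ 0\le n<h_x\big). \tag{3}
$$

### 2.2 Description of the Hamiltonian

Each site of $\Lambda\times\mathbb Z$ has 19 basis states:

- one blank state $\varnothing$;
- two letter states $\alpha\in\{0,1\}$;
- sixteen *head* states, consisting of two data bits and a counter $\nu\in\mathbb Z_4$.

Let $\hat z$ be the vertical unit vector. Let $Q_{u,\nu}$ project onto the states in which all eight horizontal neighbours of the site $u$ are heads with counter $\nu$ or $\nu+1$. Define

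$$
B_u=\sum_{\nu\in\mathbb Z_4}\sum_\alpha|\alpha\rangle\langle\varnothing|_{u+\hat z}\otimes|\nu+1\rangle\langle\nu|_u\;Q_{u,\nu}\,M^\alpha_{u,\nu},
$$

with $B_u=0$ unless $u$ is a head. The Hamiltonian, in units $\hbar=1$, is

$$
H=\sum_u\sum_\alpha\Big(|\varnothing,\alpha\rangle\langle\alpha,\varnothing|_{u,u+\hat z}+\text{h.c.}\Big)+\lambda\sum_u\big(B_u+B_u^\dagger\big). \tag{4}
$$

The first sum is a tight-binding term in which letters hop vertically onto blank sites. In the second, a ready head makes an update and puts a letter above itself, or the reverse process takes place. The operator (4) is real symmetric and invariant under all lattice translations. Each term is bounded and involves at most ten sites.

The initial state $\psi(0)$ is a product state. It has heads with data $\chi$ and counter 0 in the plane $z=0$, and blanks elsewhere. Heads never move, so the half-space below them stays blank.

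We work in the Hilbert space spanned by configurations with finitely many letters above the heads. The hopping term conserves the number of letters and is bounded at each fixed number. The remaining term is bounded because $\Lambda$ is finite. Thus $H$ is self-adjoint, and we put $\psi(t)=e^{-iHt}\psi(0)$.

### 2.3 Derivation of the exact separation of clocks from cell states

A *clock configuration* $\xi$ consists of a finite set $\xi_x\subset\{1,2,\dots\}$ for each cell, such that $h_x=|\xi_x|$ is legal. Define a state $E|\xi\rangle$ of the lattice as follows. The counters are $h_x\bmod4$, and the data and letters are in the state $\Phi_h$. The letters of cell $x$ occupy the heights in $\xi_x$, with the oldest on top. All other sites are blank. Different $\xi$ give orthogonal unit vectors, so $E$ is an isometry.

Consider the terms of (4) acting on $E|\xi\rangle$.

1. Hopping moves one point of one set $\xi_x$ to an adjacent empty height. Letters cannot pass one another, so their order and their state $\Phi_h$ are unchanged.
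2. Neighbouring values of $h$ differ by $-1$, $0$ or $1$, and the counters determine this difference. Thus $B_{(x,0)}$ acts exactly when $x$ is ready and $1\notin\xi_x$. By (2), it adds the point 1 to $\xi_x$, with amplitude one.
3. The adjoint acts exactly when $1\in\xi_x$ and $h-1_x$ is legal. The letter at height 1 is the most recent letter of $x$. By (2), the adjoint removes the point 1 from $\xi_x$, with amplitude one.

Therefore $HE=EH_c$, where $H_c$ is the operator on clock configurations given by these three moves. It contains neither the table nor the initial board.

**Result 1.** *For all $t$ and $\lambda$,*

$$
\psi(t)=Ee^{-iH_ct}|\text{empty configuration}\rangle.
$$

*Consequently, a measurement of all sites above the plane has the following law. Draw $\xi$ from the clock wave function. Independently, draw a run of the stochastic game. Write the values (3) into the positions $\xi$.*

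## 3. From the Schrödinger equation to linear growth of the local clocks

In this section $\Lambda$ may be any finite graph of degree at most $\Delta$, where $\Delta\geq1$. For Life, $\Delta=8$.

Weak-coupling theory [17] suggests that a ready cell advances at rate $2\lambda^2$. Many-body error bounds for this approximation are known [18,19], but a small additive error does not suffice here, since one stalled cell blocks its whole future cone. We need an error that decays as fast as the quantity being estimated.

Two standard tools enter the proof: a pull-through formula [20] and a perturbed test function [21]. To close the estimate, we prove it simultaneously for all evolutions interrupted by any number of forced clock advances.

### 3.1 Fermionic form of the clock Hamiltonian

Identify the sets $\xi_x$ with occupation states of fermions on $\ell^2(\{1,2,\dots\})$. Operators belonging to different columns commute. Let $f_z$ be the standard basis, $f=f_1$, and

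$$
kf_z=f_{z+1}+f_{z-1},\qquad f_0=0.
$$

Let $c_x(g)$ annihilate the mode $g$ in column $x$. It is antilinear in $g$, and $\{c_x(g),c_x(g')^\dagger\}=\langle g,g'\rangle$. Let $K$ be the sum over columns of the second quantization of $k$.

We keep $h$ in a separate register spanned by the legal functions, and no longer require $h_x=|\xi_x|$. Let $A_x$ raise $h_x$ by one if $x$ is ready and give zero otherwise. Then

$$
H_c=K+\lambda\sum_xV_x,\qquad V_x=c_x(f)^\dagger A_x+A_x^\dagger c_x(f).
$$

Nearest-neighbour hopping and creation at the end of a chain produce no fermionic signs. On the invariant subspace $h_x=|\xi_x|$, this is therefore the operator of Section 2.3. The initial vector $\Omega$ has $h=0$ and no fermions.

Put

$$
a_x=(-1)^{h_x}A_x,\qquad b_x(g)=(-1)^{h_x}c_x(g),\qquad b_x=b_x(f).
$$

Then $V_x=b_x^\dagger a_x+a_x^\dagger b_x$, and $R_x=a_x^\dagger a_x$ is the projector onto "$x$ is ready". The operator $b_x(g)$ anticommutes with $a_x$ and $a_x^\dagger$. It commutes with $a_y$ and $V_y$ for $y\neq x$. Hence

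$$
[b_x(g),H_c]=b_x(kg)+\lambda\langle g,f\rangle a_x. \tag{5}
$$

Since $k$ is bounded and operators on the register $h$ commute with $K$, all Heisenberg equations below hold in operator norm.

The method of images gives

$$
\langle f_z,e^{-ik\tau}f\rangle=(-i)^{z-1}\big(J_{z-1}(2\tau)+J_{z+1}(2\tau)\big)=(-i)^{z-1}\frac{zJ_z(2\tau)}{\tau}. \tag{6}
$$

In particular, the memory kernel $G(\tau)=\langle f,e^{-ik\tau}f\rangle=J_1(2\tau)/\tau$ is real. By standard properties of Bessel functions [22], it is bounded, decays as $O(\tau^{-3/2})$, and satisfies $\int_0^\infty G=1$.

### 3.2 Derivation of the memory formula

Write $U(t)=e^{-iH_ct}$. Let $\mathcal C_j(t)$ be the set of vectors

$$
\varphi=U(t-s_j)\,a_{y_j}\,U(s_j-s_{j-1})\cdots a_{y_1}\,U(s_1)\,\Omega,
\qquad 0\le s_1\le\dots\le s_j\le t, \tag{7}
$$

with arbitrary cells $y_1,\dots,y_j$. They all have norm at most one. The physical state $U(t)\Omega$ is the only element of $\mathcal C_0(t)$.

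Differentiate $U(\tau-s)\,b_x(e^{ik(\tau-s)}g)\,U(s)$ in $s$ and use (5). This gives

$$
b_x(g)U(\tau)=U(\tau)\,b_x(e^{ik\tau}g)-i\lambda\int_0^\tau\langle g,e^{-ik(\tau-s)}f\rangle\,U(\tau-s)\,a_x\,U(s)\,ds.
$$

Use this identity to move $b_x(g)$ to the right through (7). It passes each $a_{y_i}$ up to a sign and finally annihilates $\Omega$. Thus

$$
b_x(g)\varphi=-i\lambda\int_0^t\pm\langle g,e^{-ik(t-s)}f\rangle\,\varphi^{x,s}\,ds. \tag{8}
$$

Here $\varphi^{x,s}\in\mathcal C_{j+1}(t)$ is (7) with one more factor $a_x$ inserted at time $s$, and the sign is piecewise constant in $s$. Every vector on the right is evaluated at the same final time $t$. For this reason the slow decay of $G$ will not prevent an exponential bound.

Set

$$
\varepsilon=\frac1{8\Delta},\qquad \kappa=2(1-\varepsilon)\lambda^2,\qquad Z_x=\varepsilon^{h_x},\qquad \|\varphi\|_x=\|Z_x^{1/2}\varphi\|.
$$

Fix $T>0$ and define

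$$
S=\sup\Big\{4^{-j}e^{\kappa t/2}\|\varphi\|_x^2:\ x\in\Lambda,\ j\ge0,\ 0\le t\le T,\ \varphi\in\mathcal C_j(t)\Big\}.
$$

This is finite, since $S\le e^{\kappa T/2}$. We shall show that $S\le3$. Abbreviate

$$
w_j(t)=4^jSe^{-\kappa t/2},\qquad I(g)=\int_0^\infty|\langle g,e^{-ik\tau}f\rangle|\,d\tau.
$$

For $\varphi\in\mathcal C_j(t)$ with $t\le T$, the definition of $S$ and formula (8) give

$$
\|\varphi\|_x\le w_j(t)^{1/2},\qquad \|b_x(g)\varphi\|_x\le2\lambda I(g)\,w_j(t)^{1/2}.
$$

Hence, for every bounded operator $O$,

$$
\big|\langle\varphi,Z_x^{1/2}OZ_x^{1/2}\,b_x(g)\varphi\rangle\big|\le2\lambda\|O\|\,I(g)\,w_j(t). \tag{9}
$$

### 3.3 Derivation of a differential inequality

Fix a cell $x$ and drop it from the notation. Follow the evolution (7) in time $s$, and let $\langle\cdot\rangle$ denote the expectation in the current, unnormalized vector. Between the $i$-th insertion and the next, this vector lies in $\mathcal C_i(s)$. On that interval write $w=w_i(s)$.

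From $Za=\varepsilon aZ$ we obtain

$$
i[H_c,Z]=i\lambda(1-\varepsilon)\big(b^\dagger aZ-Za^\dagger b\big),
\qquad
\frac d{ds}\langle Z\rangle=\frac\kappa\lambda\,\mathrm{Im}\langle Za^\dagger b\rangle. \tag{10}
$$

We cancel this term by adding a correction. For a number $L>0$ to be chosen, let

$$
g=\int_0^Le^{ik\tau}f\,d\tau,\qquad \tilde g=e^{ikL}f,\qquad \Gamma=\int_0^LG,\qquad \eta=\int_L^\infty|G|.
$$

These satisfy

$$
ikg=\tilde g-f,\qquad \langle g,f\rangle=\Gamma,\qquad |\Gamma-1|\le\eta,\qquad I(\tilde g)=\eta,\qquad I(g)\le I_0:=L\int_0^\infty|G|.
$$

Equation (5) becomes $i[H_c,b(g)]=b(\tilde g)-b-i\lambda\Gamma a$. Define

$$
r=\frac\kappa\lambda\,\mathrm{Im}\langle Za^\dagger b(g)\rangle,\qquad F=\langle Z\rangle+r.
$$

The term (10) cancels in the derivative of $F$, leaving the exact identity

$$
F'=-\kappa\Gamma\langle ZR\rangle+\frac\kappa\lambda\,\mathrm{Im}\langle Za^\dagger b(\tilde g)\rangle+\frac\kappa\lambda\,\mathrm{Re}\langle[H_c,Za^\dagger]\,b(g)\rangle. \tag{11}
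$$

We estimate its three terms in turn.

**First term.** If $x$ is not ready, some neighbour has $h_y=h_x-1$. Therefore $Z_x(1-R_x)\le\varepsilon\sum_{y\sim x}Z_y$. Since $\langle Z_y\rangle\le w$ for every $y$,

$$
-\Gamma\langle ZR\rangle\le-\langle Z\rangle+(\varepsilon\Delta+\eta)\,w.
$$

**Second term.** We have $Za^\dagger=\varepsilon^{-1/2}Z^{1/2}a^\dagger Z^{1/2}$. By (9), the second term is at most $2\kappa\varepsilon^{-1/2}\eta\,w$. The same argument gives

$$
|r|\le\theta w,\qquad \theta=2\kappa\varepsilon^{-1/2}I_0. \tag{12}
$$

**Third term.** The operator $Za^\dagger$ commutes with $K$ and with $V_y$ for $y\notin\mathcal N(x)$. For $y\in\mathcal N(x)$ we have $V_yZ^{1/2}=Z^{1/2}V_y'$, where

$$
V_y'=V_y\quad(y\ne x),\qquad V_x'=\varepsilon^{-1/2}b^\dagger a+\varepsilon^{1/2}a^\dagger b.
$$

In each case $\|V'_y\|\le2\varepsilon^{-1/2}$, and

$$
[V_y,Za^\dagger]=\varepsilon^{-1/2}Z^{1/2}\big(V_y'a^\dagger-a^\dagger V_y'^\dagger\big)Z^{1/2}.
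$$

Thus $[H_c,Za^\dagger]=\lambda Z^{1/2}OZ^{1/2}$ with $\|O\|\le C:=4(\Delta+1)/\varepsilon$. By (9), the third term is at most $2\kappa\lambda CI_0\,w$.

Inserting these bounds into (11) and using $-\langle Z\rangle\le-F+\theta w$, we find

$$
F'\le-\kappa F+\kappa\Big[\varepsilon\Delta+(1+2\varepsilon^{-1/2})\eta+2\lambda CI_0+\theta\Big]w.
$$

By definition $\varepsilon\Delta=1/8$. First choose $L$ so large that $(1+2\varepsilon^{-1/2})\eta\le1/16$. Then choose $\lambda_0\in(0,1]$ so that $2\lambda CI_0+\theta\le1/16$ for all $0<\lambda\le\lambda_0$. Both choices depend only on $\Delta$. For such $\lambda$,

$$
F'\le-\kappa F+\tfrac14\kappa w,\qquad \theta\le\tfrac1{16}. \tag{13}
$$

### 3.4 Derivation of a bound uniform in time and board size

Before the first insertion, $F(0)=1$, because $b(g)\Omega=0$. An insertion cannot increase $\langle Z\rangle$, because $a_y^\dagger Z_xa_y\le Z_x$ for all $y$. By (12), the $i$-th insertion therefore increases $F$ by at most

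$$
\theta\big(w_{i-1}(s_i)+w_i(s_i)\big)=\tfrac54\theta\,w_i(s_i).
$$

Integrate (13) up to time $t\le T$, including these jumps and using $w_i\le w_j$:

$$
\begin{aligned}
F(t)&\le e^{-\kappa t}+\frac\kappa4\int_0^te^{-\kappa(t-s)}w_j(s)\,ds+\frac54\theta\sum_{i=1}^je^{-\kappa(t-s_i)}w_i(s_i)\\
&\le e^{-\kappa t}+\Big(\frac12+\frac53\theta\Big)w_j(t).
\end{aligned}
$$

The last step uses $\sum_{i\le j}4^i\le\frac43\,4^j$. Applying (12) once more, we obtain for every $\varphi\in\mathcal C_j(t)$

$$
\|\varphi\|_x^2\le e^{-\kappa t}+\Big(\frac12+\frac83\theta\Big)w_j(t)\le e^{-\kappa t}+\frac23\,w_j(t).
$$

Multiply by $4^{-j}e^{\kappa t/2}$ and take the supremum. This gives $S\le1+\frac23S$. Since $S$ is finite, $S\le3$. The time $T$ was arbitrary, so the case $j=0$ and Markov's inequality prove the following.

**Result 2.** *For every $\Delta\ge1$ there is $\lambda_0>0$ with the following property. Let $0<\lambda\le\lambda_0$ and $\varepsilon=1/(8\Delta)$. On every finite graph of degree at most $\Delta$, for every cell $x$, time $t\ge0$ and integer $m\ge0$,*

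$$
\langle\varepsilon^{h_x}\rangle_t\le3e^{-(1-\varepsilon)\lambda^2t},
\qquad
\mathrm{Prob}_t(h_x\le m)\le3\,(8\Delta)^m\,e^{-(1-\varepsilon)\lambda^2t}. \tag{14}
$$

## 4. Recovery of the game by measurement

We return to Life, where $\varepsilon=1/64$. It remains to bound how high the letters travel.

Apply (8) with $j=0$ and $g=f_z$. Using (6) and $|J_z(2\tau)|\le\tau^z/z!$ [22], we get

$$
\|b_x(f_z)U(t)\Omega\|\le\lambda\int_0^t\frac{\tau^{z-1}}{(z-1)!}\,d\tau=\frac{\lambda t^z}{z!}.
$$

The square of the left side is the probability that the site $(x,z)$ holds a letter. For $z\ge6t$ this is at most $(et/z)^{2z}\le4^{-z}$. Summing over $z$,

$$
\mathrm{Prob}_t\big(\text{column }x\text{ has a letter above height }\lceil6t\rceil\big)\le4^{-6t}. \tag{15}
$$

To read generations $0,\dots,n$ on a set $D$ of cells at time $t$, proceed as follows.

1. Measure the sites $D\times\{1,\dots,\lceil6t\rceil\}$ in the standard basis.
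2. In each column, list the letters from the top down, ignoring blanks.
3. Discard the first letter and keep the next $n+1$. Report failure if there are too few.

Couple this outcome to a run of the game as in Result 1. The output equals $(X_0,\dots,X_n)$ on $D$ unless some $x\in D$ has $h_x\le n+1$ or has a letter above the measured range. By (14), (15) and $\lambda\le1$, the probability of this exception is at most

$$
|D|\big(3\cdot64^{n+1}e^{-63\lambda^2t/64}+4^{-6t}\big)\le4|D|\,64^{n+1}e^{-63\lambda^2t/64}.
$$

We have proved the main result.

**Result 3.** *There is an absolute constant $\lambda_0>0$ such that, for $0<\lambda\le\lambda_0$, the Hamiltonian (4) has the following properties for every table, every board size and every initial board.*

*(a) At every time, conditionally on their positions, the letters have exactly the joint law of the corresponding cell values in the stochastic game.*

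*(b) For every $D$, $n$ and $t$, the total variation distance between the output of the measurement and the law of $(X_0,\dots,X_n)|_D$ is at most*

$$
4|D|\,64^{n+1}e^{-63\lambda^2t/64}.
$$

*In particular, it is at most $\delta$ whenever*

$$
t\ge\frac{64}{63\lambda^2}\Big((n+1)\ln64+\ln\frac{4|D|}{\delta}\Big).
$$

Part (b) also holds on the infinite plane, for finite $D$. The Hamiltonian has bounded terms of finite range. By the Lieb–Robinson bound [23], the probabilities of outcomes in a fixed window at a fixed time are limits of those on growing tori. The law of the game on $D$ up to generation $n$ is the same on all sufficiently large tori, and our bound does not depend on the torus.

The density studied in [3] is a special case. Let $\Pi^\alpha_{x,n}$ project onto configurations in which the $(n+2)$-th letter from the top of column $x$ exists and equals $\alpha$. On a finite board, part (a) gives the exact identity

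$$
\rho(x,n)=\mathrm{Prob}\big(X_n(x)=1\big)=\frac{\langle\psi(t)|\Pi^1_{x,n}|\psi(t)\rangle}{\langle\psi(t)|\Pi^0_{x,n}+\Pi^1_{x,n}|\psi(t)\rangle}
$$

whenever the denominator is nonzero. By (14), the denominator tends to one exponentially fast. Births and deaths change the values of the letters, while the norm of $\psi$ stays equal to one.

## 5. Entropy of the history and the need for a third dimension

Suppose all entries of the table are at most $p_*<1$. For the noisy game with $0<p<1$, we can take $p_*=\max(p,1-p)$. Conditioning on one generation at a time shows that each history on $D\times\{1,\dots,n\}$ has probability at most $p_*^{|D|n}$.

Consider any device that measures $m$ sites with $q$ levels each in a fixed basis, and outputs a deterministic function of the outcome. It has at most $q^m$ possible outputs. If its total variation error is at most $1/2$, these outputs must carry probability at least $1/2$ under the law of the game. Hence $q^mp_*^{|D|n}\ge1/2$.

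**Result 4.** *Every such device satisfies*

$$
m\ln q\ge|D|\,n\ln(1/p_*)-\ln2.
$$

Take $D$ to be an $n\times n$ square. At least a constant times $n^3$ sites must then be measured, and Result 3 uses $O(n^3)$.

A planar lattice has only $O((n+t)^2)$ sites within distance $O(t)$ of the square. Reading the history from those sites requires $t$ of order at least $n^{3/2}$, whatever the Hamiltonian. Three is therefore the smallest dimension in which this task can be done in linear time. This argument concerns whole histories. It does not exclude planar models that display one generation at a time.

## 6. Tight-binding description of other automata and of quantum circuits

The derivation of $HE=EH_c$ used only the locality of the updates, their periodicity in $n$, and the relations (1). Section 3 used only the degree of the graph. Replacing $\mathbb Z_4$ by $\mathbb Z_\mu$, where $\mu\ge3$ is a multiple of the period, therefore gives the following.

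**Result 5.** *Let $\Lambda$ be a finite graph of degree at most $\Delta$. Let the operators $M^\alpha_{x,n}$ act on data in $\mathcal N(x)$, be periodic in $n$, and satisfy (1). For any initial data state, the Hamiltonian (4) on $\Lambda\times\mathbb Z$ evolves it into a superposition of the exact partial computations $E|\xi\rangle$. For $0<\lambda\le\lambda_0(\Delta)$, the bounds (14) and (15) hold.*

This covers three cases.

1. **Probabilistic cellular automata.** For any finite alphabet and finite neighbourhood in dimension $d$, use the operators of Section 2.1. The Hamiltonian acts in dimension $d+1$.
2. **Periodic circuits of local quantum channels.** Suppose the gates of each layer have disjoint supports. Assign each gate to a cell of its support, and give idle cells the identity. Join each cell to the supports of its gates, and join two cells if any of their gates overlap. The Kraus operators then satisfy (1). Unitary gates need only one letter value, so their letters carry no information about the data and coherence is kept.
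3. **Countable alphabets.** The same formulas apply, with bounded terms but infinite-dimensional sites. This includes the real and complex mass games of [3], which reach only countably many masses from a given initial board.

## 7. Summary of obtained results

The stochastic Game of Life is generated by a closed quantum system whose Hamiltonian is Hermitian, time-independent, translation-invariant and of finite range, with 19 levels per site. Where [3] fits a complex potential to one density, the Hamiltonian (4) is fixed by the rules and gives the exact joint law of the history. Only the timing fluctuates. Every cell advances at a positive rate, up to an exponentially small probability, uniformly in time and in the size of the board.

The cost is one extra dimension of initially blank sites. For reading histories of the noisy game in linear time, this cost is necessary. The coupling $\lambda_0$ given by the proof is very small and has not been optimized. The lattice is assumed to be free of external noise.

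Result 5 gives fully parallel Hamiltonian computation with constant slowdown for automata of every dimension. It uses the extra dimension, so it does not settle Margolus's question for reversible automata confined to their own dimension.
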